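# Two edge-disjoint paths with length constraints: a short proof by branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Ye proved that finding two edge-disjoint paths with length constraints is fixed-parameter tractable whenever one of the paths has bounded length. We give a shorter proof, based on a three-step search tree and one pigeonhole count. It treats their four difficult cases at once and lowers the dependence on the length $k$ of the short path from $2^{O(k^2)}$ to $k^{O(k)}$. The same count also simplifies their kernelization lower bound.

## 1. Introduction

Let $G$ be a simple connected undirected graph with $n$ vertices and $m$ edges, and let $(s_1,t_1)$ and $(s_2,t_2)$ be pairs of vertices. Paths are simple, and length is the number of edges. The problem **$(L_1,L_2)$-Paths** asks for edge-disjoint paths $P_1,P_2$ such that $P_i$ joins $s_i$ to $t_i$ and its length satisfies $L_i$. Here

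$$L_1\in\{\le k,\ =k,\ \ge k,\ *\},\qquad L_2\in\{\le \ell,\ =\ell,\ \ge \ell,\ *\},$$

and $*$ means no constraint. Up to symmetry, there are nine cases other than $(*,*)$.

### Known results and the theorems

Cai and Ye [1] gave fixed-parameter algorithms for seven cases and ruled out polynomial kernels for all nine, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Our comparisons refer to their arXiv version. Their journal version also solves seven cases by random partition, and we know of no proof by another method. We prove both results.

**Theorem 1.** *$(L_1,L_2)$-Paths can be solved deterministically within the times in the last column.*

| $(L_1,L_2)$ | Cai and Ye [1] | This paper |
|---|---|---|
| $(\le k,\ *)$ | $O(2.01^{k^2}m\log n)$ | $O((2k+1)^{2k}\,m)$ |
| $(=k,\ *)$ | $O(2.01^{k^2}m\log^3 n)$ | $k^{O(k)}\,m\log^2 n$ |
| $(\le k,\ge \ell)$, $(=k,\ge \ell)$ | $O(2.01^{k^2+5\ell}m\log^3 n)$ | $k^{O(k)}\,9^{\ell}\,m\log^2 n$ |
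| $(\le k,\le \ell)$ | $O(2.01^{k+\ell}m\log n)$ | the same |
| $(\le k,=\ell)$, $(=k,=\ell)$ | $O(5.71^{k+\ell}m\log^3 n)$ | the same |

Since $k^{O(k)}=O(2.01^{k^2})$ and $9<2.01^5$, our bounds imply theirs.

**Theorem 2.** *None of the nine cases has a polynomial kernel, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

### What is new

The substance of Theorem 1 is in the first three rows, where $P_2$ may be arbitrarily long. Cai and Ye show that a shortest feasible $P_2$ has a bounded number $b$ of edges near $s_1$ and $t_1$. They partition the nearby edges at random and then derandomize. This costs a factor $2^b$, so they need a sharp bound on $b$. They prove two structural lemmas for this purpose. The second uses two kinds of near vertices, nested reroutings and a case analysis.

We keep their idea of counting nearby vertices by shortcuts, and make two changes.

1. **We branch instead of partitioning.** This costs $b^k$ and needs no derandomization. Any bound on $b$ that is polynomial in $k$ and $\ell$ now suffices.
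2. **We use both ends of the long path.** A shortcut is allowed if it avoids the first $\ell$ vertices or avoids the last $\ell$. Our shortcuts meet at most one of these $2\ell$ vertices, so they are always allowed. One short count (Lemma 4) therefore replaces both structural lemmas.

This argument is Section 2. Section 3 supplies a single-path subroutine and the running times. Cai and Ye also need a subroutine for long paths, which they import; we prove ours. Section 4 proves Theorem 2 with a direct construction in place of their recursive gadget.

### Tools

Theorem 1 uses two standard results, both also used in [1]. The case $(\le k,*)$ needs neither.

**(T1) Paths of exact length** [5]. A path of length exactly $r$ between two given vertices can be found, if one exists, in deterministic time $O(2.851^r m\log^2 n)$.

**(T2) Universal families** [7]. Given an $N$-element set $U$ and an integer $r$, one can construct $2^{r+o(r)}\log N$ subsets of $U$, in deterministic time $2^{r+o(r)}N\log N$, with the following property. For all disjoint $S,T\subseteq U$ with $|S|+|T|\le r$, one of the subsets contains $S$ and is disjoint from $T$.

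## 2. The main argument

Fix integers $k\ge1$ and $\ell\ge 0$. A vertex is *near* if its distance from $s_1$ in $G$ is at most $k$. A *long path* is an $s_2$–$t_2$ path of length at least $\ell$. Thus the constraint $L_2=*$ is the case $\ell=0$. A *geodesic* is a shortest path between its ends. Put

$$b=(2k+1)(2k+2\ell+1).$$

**Observation 3.** *Let $Q=q_0q_1\dots q_d$ be a shortest long path in a graph $H$. Let $A$ be the set of its first $\ell$ vertices and $B$ the set of its last $\ell$ vertices. Then $Q-A$ is a geodesic of $H-A$, and $Q-B$ is a geodesic of $H-B$.*

*Proof.* Any $q_\ell$–$q_d$ path in $H-A$, preceded by $q_0\dots q_\ell$, forms a long path. So it is no shorter than $Q-A$. The claim for $B$ is symmetric. ∎

**Lemma 4.** *Let $F$ be a set of at most $k$ edges, and let $Q$ be a shortest long path in $H=G-F$. Then $Q$ has at most $b$ near vertices.*

*Proof.* Take $A$ and $B$ as above. We may assume that they are disjoint, since otherwise $Q$ has fewer than $2\ell$ vertices. *Mark* $s_1$, the ends of the edges of $F$, and the vertices of $A\cup B$. At most $2k+2\ell+1$ vertices are marked.

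From each near vertex $v$ of $Q$, walk towards $s_1$ along a shortest path of $G$, and stop at the first marked vertex $z(v)$, possibly $v$ itself. This walk has at most $k$ edges. It lies in $H$, because each of its edges has an unmarked end.

Suppose that $z(u)=z(v)=z$. The two walks form a $u$–$v$ walk in $H$, of length at most $2k$, whose only marked vertex is $z$. As $z$ is not in both $A$ and $B$, this walk lies in $H-A$ or in $H-B$. By Observation 3, $u$ and $v$ are at most $2k$ apart along $Q$. Hence each marked vertex equals $z(v)$ for at most $2k+1$ vertices $v$. ∎

Now let $L_1$ be "$\le k$" or "$=k$", and let $L_2$ be "$\ge\ell$". Compute the near vertices by breadth-first search (BFS) and call Search$(\emptyset)$. The argument $F$ is a set of edges reserved for the first path.

> **Search$(F)$**
>
> 1. Find a shortest long path $Q$ in $G-F$. If there is none, return.
> 2. If $G-E(Q)$ has an $s_1$–$t_1$ path $P$ satisfying $L_1$, output $(P,Q)$ and halt.
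> 3. If $|F|<k$, call Search$(F\cup\{e\})$ for every edge $e$ of $Q$ whose ends are both near.

**Proposition 5.** *Search$(\emptyset)$ makes at most $2b^k$ calls. It outputs a solution if one exists, and otherwise outputs nothing.*

*Proof.* The recursion has depth at most $k$, and by Lemma 4 each call has at most $b$ children. So there are at most $1+b+\dots+b^k\le 2b^k$ calls. Any output is clearly a solution.

Suppose that $(P_1,P_2)$ is a solution but nothing is output. Among the calls with $F\subseteq E(P_1)$, which include the first call, choose one with $|F|$ largest. Since $G-F$ contains $P_2$, Step 1 finds a path $Q$. Since Step 2 fails, $Q$ shares an edge $e$ with $P_1$. Then $e\notin F$, so $|F|<k$. Both ends of $e$ are near, as are all vertices of $P_1$. So Step 3 calls Search$(F\cup\{e\})$, contradicting the choice of $F$. ∎

For $(\le k,*)$, Steps 1 and 2 are one BFS each, and $b=(2k+1)^2$. This already proves the first row of Theorem 1.

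## 3. Running times

For $\ell\ge1$ we must implement Step 1. We adapt the partition-and-BFS method of Zehavi [8] and of Fomin, Lokshtanov, Panolan, Saurabh and Zehavi [6]. That method also rests on exchange arguments like Observation 3.

**Lemma 6.** *For $\ell\ge1$, a shortest long path in a subgraph $H$ of $G$ can be found, if one exists, in time $O(8.13^{\ell}m\log^2 n)$.*

*Proof.* Try the lengths $\ell,\ell+1,\dots,2\ell-1$ in order using (T1), and return the first path found.

If none is found, apply (T2) to $V(H)$ with $r=2\ell+1$. For each set $R$ of the family that contains $s_2$, do the following.

- Run BFS from $s_2$ in $H[R]$. Let $X$ be the set of vertices at distance less than $\ell$, and $Y$ the set at distance exactly $\ell$.
- By a second BFS, find a shortest path from $Y$ to $t_2$ in $H-X$, if there is one. Prefix it with the path of the first BFS from $s_2$ to its starting vertex $y\in Y$.

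The prefix has length $\ell$ and lies in $X\cup\{y\}$, so each resulting candidate is a long path. Return a shortest candidate, or report that there is none.

To prove this correct, let $Q=q_0\dots q_d$ be a shortest long path, and let $B$ be the set of its last $\ell$ vertices. The first stage failed, so $d\ge2\ell$. Hence some $R$ contains $q_0,\dots,q_\ell$ and is disjoint from $B$. For this $R$ we have $H[R]\subseteq H-B$. By Observation 3, every $q_i\in R$ is therefore at distance at least $i$ from $s_2$ in $H[R]$. It follows that $q_\ell\in Y$ and that $q_\ell\dots q_d$ avoids $X$. So $R$ yields a candidate of length at most $d$.

The two stages take time $O(2.851^{2\ell}m\log^2n)$ and $4^{\ell+o(\ell)}m\log n$, and $2.851^2<8.13$. ∎

**Proof of Theorem 1.** For the second and third rows, implement Step 1 by BFS or Lemma 6, and Step 2 by BFS or (T1). By Proposition 5 the total time is

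$$O\big(b^k\,(2.851^k+8.13^\ell)\,m\log^2n\big).$$

The inequality $y^k\le k!\,\exp(y)$, with $y=(2k+2\ell+1)/100$, gives $b^k\le k^{O(k)}\,1.03^{\ell}$. Since $1.03\cdot8.13<9$, the stated bounds follow.

The last two rows are immediate, as in [1]. Apply (T2) to $E(G)$ with $r=k+\ell$. If $(P_1,P_2)$ is a solution, some set $R$ of the family contains $E(P_1)$ and is disjoint from $E(P_2)$. So for each $R$, look for the first path inside $R$ and the second outside $R$, using BFS or (T1). The bounds follow because $2<2.01$ and $2\cdot2.851<5.71$. ∎

**Remark.** Textbook colour-coding [2, 7] performs the task in (T1) in time $(2\mathrm e)^{r+o(r)}m\log n$. As $(2\mathrm e)^2<30$, using it gives time $k^{O(k)}31^\ell m\log n$ in the second and third rows. This still improves on [1], so the four difficult cases do not need the representative-set method behind (T1).

## 4. No polynomial kernels

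We use two further published results. The second is quoted in [1], and the first is a standard form of the composition framework used there.

**(T3) Cross-composition** [3]. Group the instances of an NP-hard problem by a fixed number of polynomial-time computable, polynomially bounded integers. Suppose that any $w$ instances from one group, each of size at most $N$, can be combined in polynomial time into one instance of a parameterized problem $\Pi$ such that:

- it is a yes-instance exactly when at least one input is;
- its parameter is polynomial in $N+\log w$.

Then $\Pi$ has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

**(T4)** (Eilam-Tzoreff [4]). $(\le k,*)$-Paths is NP-hard even when $k$ is the distance from $s_1$ to $t_1$.

**Proof of Theorem 2.**

*The case $(\le k,*)$.* Take $w$ instances $(G^i,s_1^i,t_1^i,s_2^i,t_2^i)$ of the problem in (T4). Each is connected, has $p$ vertices, and has $s_1^i$–$t_1^i$ distance $\delta$. By repeating instances, assume that $w=2^h$ with $h\ge1$. Put $k=\delta+2h$. Form $G$ from the disjoint union of the $G^i$ by adding:

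- a complete binary tree of depth $h$ with root $s_1$ and leaves $s_1^1,\dots,s_1^w$, from left to right;
- a complete binary tree of depth $h$ with root $t_1$ and leaves $t_1^1,\dots,t_1^w$, from left to right;
- for each $i<w$, a *link*, that is, a new path of length $k+1$ from $t_2^i$ to $s_2^{i+1}$.

Let $s_2=s_2^1$ and $t_2=t_2^w$.

An $s_1$–$t_1$ path of length at most $k$ cannot traverse a link. It therefore needs at least $h$ edges in each tree and at least $\delta$ edges in some $G^i$. So these paths $P_1$ are exactly the paths that consist, for some $i$, of a shortest $s_1^i$–$t_1^i$ path $P$ in $G^i$ and the two tree paths from the roots to the $i$-th leaves.

Delete the edges of such a path $P_1$. Because the trees are binary, each remaining nontrivial component of either tree is attached only to graphs $G^j$ with $j<i$, or only to graphs $G^j$ with $j>i$. Hence $G-E(P_1)$ consists of three parts:

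- the graph $G^i-E(P)$;
- a connected part that contains $s_2$ and meets the rest exactly in $s_2^i$;
- a connected part that contains $t_2$ and meets the rest exactly in $t_2^i$.

Thus $G-E(P_1)$ has an $s_2$–$t_2$ path if and only if $G^i-E(P)$ has an $s_2^i$–$t_2^i$ path. So $G$ is a yes-instance exactly when some $G^i$ is, and (T3) applies.

*The case $(\le k,\le\ell)$.* Use the same graph. All its vertices are within distance $K=h+p+k$ of $s_1$. Apply Lemma 4 with parameters $(K,0)$ in place of $(k,\ell)$, and with $F=E(P_1)$. It shows that a shortest $s_2$–$t_2$ path in $G-E(P_1)$, if one exists, has at most $(2K+1)^2$ vertices. So the upper bound $\ell=(2K+1)^2$ does not change the answer, and (T3) applies again.

*The other seven cases* follow from the standard argument, as in [1]. By symmetry, $L_1$ is "$=k$" or "$\ge k$". Take instances of the NP-hard Hamiltonian $s$–$t$ Path problem, each connected, with $p\ge3$ vertices and with $s,t$ nonadjacent. Identify all copies of $s$ into $s_1$ and all copies of $t$ into $t_1$. Attach a pendant path $s_1s_2t_2$ with two new vertices, and put $k=p-1$ and $\ell=1$.

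The edge $s_2t_2$ satisfies $L_2$, and every $s_1$–$t_1$ path stays inside one input graph. Such a path satisfies $L_1$ exactly when it is Hamiltonian in that graph. So (T3) applies. ∎

## References

1. L. Cai and J. Ye. Finding two edge-disjoint paths with length constraints. arXiv:1509.05559, 2015. Journal version: Two edge-disjoint paths with length constraints. *Theoretical Computer Science* 795 (2019), 275–284.
2. N. Alon, R. Yuster and U. Zwick. Color-coding. *Journal of the ACM* 42 (1995), 844–856.
3. H. L. Bodlaender, B. M. P. Jansen and S. Kratsch. Kernelization lower bounds by cross-composition. *SIAM Journal on Discrete Mathematics* 28 (2014), 277–305.
4. T. Eilam-Tzoreff. The disjoint shortest paths problem. *Discrete Applied Mathematics* 85 (1998), 113–138.
5. F. V. Fomin, D. Lokshtanov and S. Saurabh. Efficient computation of representative sets with applications in parameterized and exact algorithms. *Proc. SODA 2014*, 142–151.
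6. F. V. Fomin, D. Lokshtanov, F. Panolan, S. Saurabh and M. Zehavi. Long directed $(s,t)$-path: FPT algorithm. *Information Processing Letters* 140 (2018), 8–12.
7. M. Naor, L. J. Schulman and A. Srinivasan. Splitters and near-optimal derandomization. *Proc. FOCS 1995*, 182–191.
8. M. Zehavi. A randomized algorithm for long directed cycle. *Information Processing Letters* 116 (2016), 419–422. arXiv:1510.08892.
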